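\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\aim}{aim}
\DeclareMathOperator{\mat}{mat}
\DeclareMathOperator{\indm}{indm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Greedy matchings and squarefree powers of forests]{Greedy matchings and
the regularity of squarefree powers of forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Erey and Hibi proved that $\reg(I(G)^{[k]})\leq \aim(G,k)+k$ for every forest
$G$, where $\aim(G,k)$ is the $k$-admissible matching number. We give a short
proof, which counts the positive answers received by the greedy matching
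algorithm when it is run on an unknown set of vertices. We also include a short
proof that the bound is an equality.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite simple graph whose vertices are the variables of a
polynomial ring $S$ over a field $\Bbbk$. The $k$th \textit{squarefree power}
$I(G)^{[k]}$ of its edge ideal is generated by the products of $k$ pairwise
disjoint edges. These ideals were introduced in \cite{BHZ} and studied further
in \cite{EHHM}. They are nonzero as long as $k$ does not exceed the matching
number $\mat(G)$.

For a forest $G$, the regularity of the ordinary powers of $I(G)$ is determined
by the induced matching number \cite{BHT}. Erey and Hibi \cite{EH} found that
for squarefree powers this role is played by the $k$-admissible matching number
$\aim(G,k)$, see Definition~\ref{def:admissible}. Their main theorem reads as
follows.

\begin{theorem}\label{thm:upper}
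Let $G$ be a forest and let $1\leq k\leq \mat(G)$. Then
\[\reg(I(G)^{[k]})\leq \aim(G,k)+k.\]
\end{theorem}

The proof in \cite{EH} is an induction on $|V(G)|+k$. Its base cases are the
regularity formula of \cite{BHT} and the theorem of \cite{BHZ} that the highest
nonzero squarefree power has linear quotients. Its inductive step computes a
series of nested colon ideals, in two cases, and compares the admissible
matching numbers of the graphs that arise. Crupi, Ficarra and Lax \cite{CFL}
used Betti splittings to show that equality holds, as conjectured in \cite{EH}.
Chau, Das, Roy and Saha \cite{CDRS} extended the equality to block graphs.

In this article, we prove Theorem~\ref{thm:upper} by counting. Suppose that we
must decide whether an unknown squarefree monomial lies in an ideal $I$, by
asking which variables divide it. Then $\reg(S/I)$ is at most the largest number
of positive answers that we can receive on a monomial outside $I$
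(Lemma~\ref{lem:test}). For $I=I(G)^{[k]}$ we let the greedy matching algorithm
ask the questions. Each of its rounds receives at most two positive answers. At
most $k-1$ rounds receive a second one, and the rounds that receive a first one
mark the edges of a $k$-admissible matching. This gives the bound. The same
algorithm serves for all $k$, no colon ideal of a squarefree power has to be
computed, and no earlier result on edge ideals is needed.

The ingredients have the following origins. The algorithm works at the distant
edges of \cite{EH}, which go back to \cite{JK}, and finds them on a longest path
as in \cite{CFL}. Lemma~\ref{lem:test} iterates the standard exact sequence that
is also used in \cite{EH}. It restates the bound of B\i y\i ko\u{g}lu and Civan
\cite{BC} for the regularity by the theta-number, in the language of the
decision trees of \cite{KSS,F,J}. Our contribution is the count in
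Section~\ref{sec:upper}, which replaces the induction on squarefree powers.

In Section~\ref{sec:equality} we exhibit a sphere which gives the reverse
inequality, and so we recover the theorem of \cite{CFL}:

\begin{theorem}\label{thm:equality}
Let $G$ be a forest and let $1\leq k\leq \mat(G)$. Then
\[\reg(I(G)^{[k]})=\aim(G,k)+k.\]
\end{theorem}

This contains the other two theorems announced in \cite{EH}, namely the formula
for the second squarefree power and the classification of the squarefree powers
with linear resolution.

\section{Preliminaries}

\subsection{Definitions and notation}
We write $V=V(G)$ and $S=\Bbbk[V]$. For $W\subseteq V$, let $x_W$ be the product
of the variables in $W$ and let $G[W]$ be the induced subgraph on $W$. A
\textit{leaf} is a vertex with exactly one neighbor. A \textit{matching} is a
set $M$ of pairwise disjoint edges, and $V(M)$ is the set of vertices that it
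covers. The largest size of a matching of $G$ is $\mat(G)$. Thus
\begin{equation}\label{eq:membership}
x_W\in I(G)^{[k]} \iff \mat(G[W])\geq k.
\end{equation}

The \textit{regularity} of a finitely generated graded module $N$ is
$\reg(N)=\max\{j-i: b_{i,j}(N)\neq 0\}$, with $\reg(0)=-\infty$. Recall that
$\reg(I)=\reg(S/I)+1$ for a nonzero proper homogeneous ideal $I$, and that the
middle term of a short exact sequence has regularity at most the maximum of the
regularities of the outer terms.

\subsection{Background}
A \textit{test} for a squarefree monomial ideal $I\subseteq S$ is a
deterministic procedure that decides, for an unknown set $W\subseteq V$, whether
$x_W\in I$. It does so by asking questions of the form ``is $v\in W$?''. Each
question may depend on the earlier answers, and no vertex is asked twice.

\begin{lemma}[cf.\ \cite{BC}]\label{lem:test}
Suppose that a test for $I$ receives at most $d$ positive answers whenever
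$x_W\notin I$. Then $\reg(S/I)\leq d$.
\end{lemma}

\begin{proof}
We use induction on $|V|$. We may assume that $I\neq S$, and then $W=\emptyset$
shows that $d\geq 0$. If the test asks nothing, then its verdict is the same for
all $W$, so $I=0$ and $\reg(S/I)=0$.

Otherwise, let $v$ be the first vertex asked, and put
$S'=\Bbbk[V\setminus\{v\}]$. After a negative answer, the rest of the procedure
is a test for $I_0=I\cap S'$ with the bound $d$. After a positive answer, it is
a test for $I_1=(I:v)\cap S'$ with the bound $d-1$. We have $S/(I,v)=S'/I_0$
and, since $I$ is squarefree, $S/(I:v)=(S'/I_1)[v]$. By induction, these modules
have regularity at most $d$ and $d-1$, respectively. The exact sequence
\[0\to (S/(I:v))(-1)\to S/I\to S/(I,v)\to 0\]
completes the proof.
\end{proof}

\section{$k$-admissible matchings}

\begin{definition}[\cite{EH}]\label{def:admissible}
A matching $M$ of $G$ is \textit{$k$-admissible} if it has a partition into
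nonempty sets $M_1,\dots,M_r$ such that $|M|\leq r+k-1$, no edge of $G$ joins
$V(M_i)$ to $V(M_j)$ for $i\neq j$, and each $G[V(M_i)]$ is a forest. The
largest size of such a matching is denoted by $\aim(G,k)$.
\end{definition}

In a forest, the partition can be dispensed with. We call an edge of $G[V(M)]$
that does not belong to $M$ an \textit{extra edge} of $M$.

\begin{lemma}\label{lem:extra}
Let $M$ be a nonempty matching of a forest $G$, with $e$ extra edges. Then
$G[V(M)]$ has $|M|-e$ connected components, and $M$ is $k$-admissible if and
only if $e\leq k-1$.
\end{lemma}

\begin{proof}
The forest $G[V(M)]$ has $2|M|$ vertices and $|M|+e$ edges, hence $|M|-e$
components. Each $V(M_i)$ in Definition~\ref{def:admissible} must be a union of
components, so the largest available value of $r$ is $|M|-e$. For this value,
$|M|\leq r+k-1$ says that $e\leq k-1$.
\end{proof}

\section{The upper bound}\label{sec:upper}

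\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We describe a test. Let $W\subseteq V$ be the unknown set and start with $H=G$.
As long as $H$ has an edge, let $x,y$ be the first two vertices of a longest
path of $H$. By maximality of the path, $x$ is a leaf of $H$, and at most one
neighbor of $y$ in $H$ is not a leaf. Carry out the following \textit{round},
making all choices according to a fixed ordering of $V$.
\begin{enumerate}
\item Ask $y$.
\item If $y\in W$, \textit{mark} the edge $xy$. Then ask the neighbors of $y$ in
$H$ one by one, with $x$ first and the non-leaf (if any) last, until an answer
is positive or the neighbors run out.
\item Delete from $H$ all the vertices asked in this round.
\end{enumerate}
Call a round \textit{double} if it receives two positive answers. Let $s$ be the
number of double rounds and let $M$ be the set of marked edges. Then the total
number of positive answers is $|M|+s$.

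\medskip
\textbf{Claim 1:} $s=\mat(G[W])$.

Consider the graph $H_W=H[W\cap V(H)]$, which is $G[W]$ at the start and has no
edges at the end. A round that is not double removes from $H_W$ at most an
isolated vertex. A double round removes two adjacent vertices $y$ and $v$. One
of them is a leaf of $H_W$, because either $v$ is a leaf of $H$, or all the
other neighbors of $y$ have answered negatively. So a matching of $H_W$ has at
most one edge meeting $\{y,v\}$, while $yv$ can be added to any matching that
has none. Hence a double round lowers $\mat(H_W)$ by exactly one.

\medskip
\textbf{Claim 2:} $M$ is a matching with at most $s$ extra edges.

Both ends of a marked edge are deleted at once, so $M$ is a matching. An extra
edge joins an edge $xy$, marked in some round, to an edge $zz'$ marked later.
During the round of $xy$, all four vertices lie in $H$ and $x$ is a leaf, so we
may assume that the extra edge is $yz$. As $z$ is also adjacent to $z'$, it is
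the unique non-leaf neighbor of $y$. Thus the round determines the extra edge.
Moreover, $z$ survived the round, so step (2) was stopped by a positive answer
before reaching $z$. Thus the round is double.

\medskip
By Claim 1 and \eqref{eq:membership}, the procedure is a test for $I(G)^{[k]}$,
and $s\leq k-1$ whenever $x_W\notin I(G)^{[k]}$. In that case
$|M|\leq \aim(G,k)$ by Claim 2 and Lemma~\ref{lem:extra}, so there are at most
$\aim(G,k)+k-1$ positive answers. Lemma~\ref{lem:test} now gives
$\reg(S/I(G)^{[k]})\leq \aim(G,k)+k-1$, as required.
\end{proof}

\begin{example}
Let $G$ be the path with consecutive vertices $a,b,c,d,e,f$, read from the left,
and let $W=\{a,b,d\}$. The first round asks $b$ and $a$, marks $ab$, and is
double. The second asks $d$, $c$ and $e$, marks $cd$, and is not double. The
matching $M=\{ab,cd\}$ has the single extra edge $bc$, which is accounted for by
the double round.
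\end{example}

\section{Equality and linear resolutions}\label{sec:equality}

For a squarefree monomial ideal $I$ and $U\subseteq V$, let $\Delta$ be the
simplicial complex $\{W\subseteq U: x_W\notin I\}$. Hochster's formula
\cite[Corollary~5.12]{MS} states that
$b_{i,U}(S/I)=\dim_\Bbbk\tilde H_{|U|-i-1}(\Delta;\Bbbk)$. In particular, if
$\tilde H_{j}(\Delta;\Bbbk)\neq 0$, then $\reg(S/I)\geq j+1$. The homology group
that we need has been computed by Ghosh and Selvaraja \cite[Theorem~8.3]{GS}.
For our purpose it is enough to write down one cycle.

\begin{proof}[Proof of Theorem~\ref{thm:equality}]
Let $M$ be a $k$-admissible matching of size $m=\aim(G,k)$. Every matching of
size $k$ is $k$-admissible (take $r=1$), so $m\geq k$. Put $U=V(M)$ and
\[\Delta=\{W\subseteq U: \mat(G[W])\leq k-1\}.\]
A face of $\Delta$ contains both ends of at most $k-1$ edges of $M$, so it has
at most $m+k-1$ vertices. That is, $\dim\Delta\leq m+k-2$.

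By Lemma~\ref{lem:extra}, the graph $G[U]$ has at least $t=m-k+1$ components.
Partition $U$ into nonempty sets $U_1,\dots,U_t$, each a union of components.
Every $|U_i|$ is even. If $W\subseteq U$ omits a vertex of each $U_i$, then
\[\mat(G[W])\leq \sum_{i=1}^t\Big(\frac{|U_i|}{2}-1\Big)=m-t=k-1.\]
Therefore $\Delta$ contains the join of the boundaries of the simplices on
$U_1,\dots,U_t$. This join is a sphere of dimension $2m-t-1=m+k-2$, and its
fundamental cycle is not a boundary in $\Delta$, which has no faces of higher
dimension. Hochster's formula gives $\reg(S/I(G)^{[k]})\geq m+k-1$. Together
with Theorem~\ref{thm:upper}, this proves the equality.
\end{proof}

\begin{corollary}[\cite{EH}]
Let $G$ be a forest and let $1\leq k\leq\mat(G)$. Then $I(G)^{[k]}$ has linear
resolution if and only if $\aim(G,k)=k$. If this holds and $k<\mat(G)$, then
$I(G)^{[k+1]}$ also has linear resolution.
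\end{corollary}

\begin{proof}
The ideal $I(G)^{[k]}$ is generated in degree $2k$, so the first assertion
follows from Theorem~\ref{thm:equality}. If a matching has an extra edge, then
discarding one of the two matching edges that meet it lowers the number of extra
edges. Hence $k+1\leq\aim(G,k+1)\leq \aim(G,k)+1$ by Lemma~\ref{lem:extra}, and
the second assertion follows from the first.
\end{proof}

\end{document}
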